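# Exact Randomization Inference at No Cost to a Bayesian

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that a posterior distribution for a causal effect can be given exact design-based validity without changing it asymptotically. The method adds simulated placebo experiments to the outcomes, fits all experiments jointly, and calibrates the real one against the placebos. For every design and every commutative treatment effect model, the resulting intervals are calibrated in finite samples whatever the baseline outcomes. For linear effect models, they are both finite-sample confidence intervals and ordinary credible intervals under a Dirichlet process prior.

Our main result bounds the distance between the calibrated and original posteriors when the analyst's model is correct. For linear effects with Gaussian noise, this distance vanishes uniformly over all regression priors with a bounded second moment if and only if two independent assignments are asymptotically orthogonal. When that condition fails, no valid method can agree with all of these posteriors. The distance also vanishes for nonparametric heterogeneous effects with smoothness above half the covariate dimension. With studentized scores, the linear procedure remains asymptotically valid for the average effect under arbitrary heterogeneity.

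## 1 Introduction

Randomization tests draw their validity from the assignment mechanism (Fisher, 1935). Given a model for the treatment effect, they yield intervals that cover in finite samples, whatever the outcomes would have been without treatment.

Bayesian analyses model those outcomes as well. This lets them use covariates, learn error distributions, and fit elaborate forms of effect heterogeneity. However, the assignment mechanism cancels from the posterior (Rubin, 1978), and its guarantee is lost. Basu (1980) argued that the logic of randomization tests conflicts with likelihood-based inference, and the proper role of the design in a Bayesian analysis remains unsettled (Li et al., 2023).

Huch et al. (2025), extending Leavitt (2023), proposed *Bayesian randomization inference* (BRI), which uses the randomization distribution of a statistic as a likelihood. They prove a Bernstein–von Mises theorem for finite-dimensional effect models and identify three limitations. BRI uses the assignment twice, so it is not fully Bayesian. Its exactly calibrated version needs a second experiment on the same units, so it cannot be computed. Its variance can be wrong when the effect model is wrong. BRI also discards whatever information its statistic omits. Other recent proposals replace the likelihood with a loss or adjust the posterior output (Javurek et al., 2026; Liu et al., 2026).

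This article asks whether a Bayesian must give up anything to obtain the guarantee of a randomization test. Our starting point is that, although the experiment cannot be repeated, further simulated experiments can be added to its outcomes. In the combined data, the real experiment is exchangeable with the simulated ones, whose effects are known. This leads to three conclusions.

1. **Validity.** Every posterior can be calibrated exactly, for every design and every fixed baseline (Theorem 1). In linear effect models, the result is both a confidence procedure and a posterior obtained from Bayes' rule (Theorem 2).
2. **Cost.** When the analyst's model is correct, calibration moves the posterior by an amount that we bound for every prior (Theorem 3). We characterize the designs for which the change vanishes uniformly over outcome priors (Theorem 4), and we extend the conclusion to nonparametric effects (Theorem 5). The outcome prior needs no smoothness, sparsity, or contraction property, and the posterior need not be asymptotically Gaussian.
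3. **Robustness.** With studentized scores, one posterior is exact under constant effects and asymptotically valid under arbitrary effects (Theorem 6).

Several ingredients are familiar. The rank argument is that of conformal prediction (Hill, 1968; Vovk et al., 2005), whose relation to Bayesian inference is studied by Fong and Holmes (2021) and Datta et al. (2025). Recalibrating tail probabilities goes back to Beran (1987). Rodrigues et al. (2018) do so with data simulated from the model, and Tan and Zrnic (2026) calibrate against historical tasks assumed to be exchangeable. Here, exchangeability is created by the design. Synthetic signals have been added to real data for benchmarking (Gerard, 2020), and artificial regressors have been used to tune variable selection (Wu et al., 2007). The closest relative of our linear procedure is the test of Lei and Bickel (2021), which builds exchangeable linear statistics from exchangeable errors.

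On the question of cost, Hoeffding (1952) showed that permutation tests asymptotically match standard parametric tests. Likelihood and posterior statistics are known to be optimal *among* conditional randomization tests (Wang and Janson, 2020; Katsevich and Ramdas, 2022). Ahn et al. (2022) compare such procedures with Bayes rules in linear models. Our comparison is with the unrestricted posterior and is uniform over priors.

Section 2 introduces the method and its finite-sample properties. Section 3 studies its cost and robustness, and Section 4 discusses limitations. The Appendix contains all proofs.

## 2 Basic Framework

### 2.1 Problem Setup and Assumptions

We observe an assignment vector $a$ and an outcome vector $y$ for $n$ units. Covariates are fixed, and every model or prior below may depend on them. All spaces are standard Borel. We write $d_{TV}$ for total variation distance, with values in $[0,1]$, and $\odot$ for the elementwise product.

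**Assumption 1.** (*Known Assignment Mechanism*) The assignment has a known distribution $\mathrm P$ and is independent of the quantities $\mu$ and $\theta$ below.

**Assumption 2.** (*Commutative Effect Model*) The outcomes satisfy
$$y=\mu\oplus\tau(\theta,a),$$
where $\mu$ is an unknown baseline, $\theta$ is an effect parameter, $\tau$ is known, and $\oplus$ is a measurable, commutative, associative operation.

Ordinary addition covers constant effects, moderation, multiple arms, and spillovers. Because $\theta$ may contain latent unit-level variables, it also covers the stochastic model $y_{1i}\mid y_{0i}\sim\mathrm{Normal}(y_{0i}+\beta,\sigma^2)$ of Huch et al. (2025). The elementwise maximum gives monotone effects on binary outcomes, and the elementwise minimum gives added hazards for uncensored event times.

The estimand is a scalar $\psi=\psi(\theta)$. The analyst's *working model* takes $\theta\sim\pi$ and $\mu\sim\Pi$ independently. We denote the posterior distribution function by
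$$H(t)=\Pr(\psi\le t\mid y,a).$$

**Definition 1.** An interval is *calibrated* if it has at least nominal coverage for every fixed $\mu$ when $\theta\sim\pi$. It is a *confidence interval* if it has at least nominal coverage for every fixed $(\mu,\theta)$.

Calibration is the property enjoyed by the uncomputable oracle version of BRI.

### 2.2 The Placebo Posterior

Label the real experiment $(\theta_0,a_0)=(\theta,a)$, and fix $m\ge2$.

1. Draw independent placebo pairs $(\theta_j,a_j)\sim\pi\otimes\mathrm P$ for $j=1,\dots,m$, and form
$$\bar y=y\oplus\tau(\theta_1,a_1)\oplus\cdots\oplus\tau(\theta_m,a_m).$$
2. Fit the working model with all $m+1$ effects treated as unknown. Let
$$H_j(t)=\Pr\{\psi(\theta_j)\le t\mid\bar y,a_0,\dots,a_m\}.$$
3. Compute the scores $U_j=H_j\{\psi(\theta_j)\}$ for $j\ge1$, with order statistics $U_{(1)}\le\dots\le U_{(m)}$.

We use versions of the $H_j$ that are defined for all inputs and are permuted when the assignments are permuted. Such versions exist by symmetry.

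For an integer $1\le k\le m/2$, put $\alpha=k/(m+1)$. The *placebo posterior* and its interval are
$$\widetilde H(t)=\frac{H_0(t)+\sum_{j=1}^m1\{U_j\le H_0(t)\}}{m+1},\qquad \mathcal C=\{t:U_{(k)}\le H_0(t)\le U_{(m+1-k)}\}.\tag{1}$$
When the $H_j$ are continuous and strictly increasing, the endpoints of $\mathcal C$ are the $\alpha$ and $1-\alpha$ quantiles of $\widetilde H$.

**Theorem 1** (Exact Calibration). *Under Assumptions 1 and 2, for every $\Pi$ and every fixed $\mu$,*
$$\Pr(\psi\in\mathcal C\mid\mu)\ge1-2\alpha.$$
*Each one-sided error is at most $\alpha$. Equality holds if $U_0=H_0(\psi),U_1,\dots,U_m$ are almost surely distinct.*

The procedure needs one model fit. It involves no test inversion and no maximization over nuisance effects.

### 2.3 Linear Treatment Effect Models

Suppose that
$$y=\mu+Z(a)\theta,\qquad\theta\in\mathbb R^p,\qquad\psi=c^\top\theta,\qquad\|c\|=1.\tag{2}$$
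We now give $\theta$ a flat prior and assume that $\Pi$ has a positive density. With flat priors, the scores do not depend on the placebo effects, so only the placebo assignments need to be drawn.

Let $\mathcal A$ be the unordered list $\{a_0,\dots,a_m\}$, and let $X=[Z(a_0),\dots,Z(a_m)]$. If $X$ lacks full column rank, set $\mathcal C=\mathbb R$. Otherwise, least squares gives the unique decomposition
$$v=w(v)+\sum_{j=0}^mZ(a_j)b_j(v),\qquad X^\top w(v)=0.$$
Under (2),
$$w(y)=w(\mu)=:w,\qquad b_j(y)=b_j(\mu)+\theta\,1\{j=0\}.\tag{3}$$
Let $F_j(\cdot\mid w)$ be the conditional distribution function of $c^\top b_j(\mu)$ given $w$ under $\Pi$, with the list held fixed. We apply (1) with
$$U_j=1-F_j\{c^\top b_j(y)\mid w\}\quad(j\ge1),\qquad H_0(t)=1-F_0\{c^\top b_0(y)-t\mid w\}.\tag{4}$$

The next result allows any continuous, strictly increasing distribution functions $F_j$ that are determined by $(a_j,\mathcal A,w)$ through a common rule.

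**Theorem 2** (A Posterior with Exact Coverage). *Assume (2), and condition on a list $\mathcal A$ of full rank.*

*(a) For every $(\mu,\theta)$, the interval $\mathcal C$ covers $\psi$ with probability at least $1-2\alpha$, with equality in the absence of ties.*

*(b) There is a proper prior $\widetilde\Pi_{\mathcal A}$ for $\mu$ under which $\widetilde H$ is the ordinary posterior distribution function of $\psi$. This prior does not depend on $y$ or on which member of $\mathcal A$ was assigned. If the $F_j$ come from $\Pi$, each pair $(w(\mu),b_j(\mu))$ has the same law under $\widetilde\Pi_{\mathcal A}$ as under $\Pi$.*

Any design can be implemented by drawing the list first and then choosing one member uniformly, so $\widetilde\Pi_{\mathcal A}$ can be fixed before treatment. The working model asserts that the scores are uniform. The new prior instead gives their distribution a Dirichlet process centered at the uniform, with total mass one.

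## 3 Theoretical Results

Exact coverage is useful only if the intervals remain informative. We therefore compare $\widetilde H$ with $H$ when the working model is correct, which is the case most favorable to $H$. Expectations in Sections 3.1–3.3 refer to that model.

### 3.1 A Bound for Every Prior

Suppose that $\pi$ is proper and that $\psi$ has an atomless prior. Let $\mathcal I<\infty$ be the mutual information between $\psi$ and $(y,a)$. Define
$$\delta_m=\inf_{y^*}d_{TV}\{\mathrm{Law}(\psi,a_0,y^*),\ \mathrm{Law}(\psi,a_0,y)\},\qquad \eta=d_{TV}\{\mathrm{Law}(y),\Pi\}.$$
The infimum is over all $y^*$ computed from $(\bar y,a_0,\dots,a_m)$ and independent randomness. Thus $\delta_m$ is a deficiency in the sense of Le Cam. The quantity $\eta$ measures how well a blinded observer, who sees the outcomes but not the assignment, can tell that treatment was applied.

Two lemmas control the two sources of cost: adding the placebos, and calibrating against them.

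**Lemma 1.** $\ \mathbb E\,d_{TV}(H,H_0)\le5\{(1+\mathcal I)\delta_m\}^{1/3}$, *and* $\delta_m\le m\eta$.

**Lemma 2.** *Let $U_0,\dots,U_m$ be exchangeable in $[0,1]$, and let $U_1,\dots,U_m$ be measurable with respect to a $\sigma$-field $\mathcal F$. Put $\widetilde G(u)=(u+\sum_{j\ge1}1\{U_j\le u\})/(m+1)$. Then*
$$\mathbb E\sup_{0\le u\le1}|\widetilde G(u)-u|\le\mathbb E\,d_{TV}\{\mathrm{Law}(U_0\mid\mathcal F),\mathrm{Uniform}(0,1)\}+4\sqrt{\frac{\log(2m)}m}.$$

**Theorem 3** (Cost of Exactness). *Under Assumptions 1 and 2, for every design and every prior $\Pi$,*
$$\mathbb E\|\widetilde H-H\|_\infty\le10\{(1+\mathcal I)\delta_m\}^{1/3}+4\sqrt{\frac{\log(2m)}m}.$$

When the right side vanishes, the endpoints of $\mathcal C$ are the $\alpha+o_p(1)$ and $1-\alpha+o_p(1)$ quantiles of the analyst's own posterior.

### 3.2 Designs for Which Exactness Is Free

Consider a sequence of experiments satisfying (2), with $p$ fixed and a flat prior on $\theta$. Write $Z=Z(a)$, and let $Z'$ be an independent copy.

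**Assumption 3.** (*Normalization*) For some fixed $\kappa$, the eigenvalues of $Z^\top Z$ lie in $[1/\kappa,\kappa]$.

Let $\mathcal P_n(B)$ be the set of all laws of
$$\mu=f+\epsilon,\qquad\epsilon\sim\mathrm{Normal}(0,I_n)\text{ independent of }f,\tag{5}$$
for which $\mathbb E\|Z^\top f\|^2\le B$. The law of $f$ is otherwise arbitrary. It may describe trees, Gaussian processes, neural networks, or sparse regressions of any dimension. It may also include further noise that is dependent, non-Gaussian, or of unknown scale.

We count $\|\widetilde H-H\|_\infty$ as one when $X$ is rank deficient. Let
$$G_\mu(u)=\Pr\{H(\psi)\le u\mid\mu\}$$
be the randomization distribution of the posterior tail probability. Neither quantity depends on $\theta$. A possibly randomized $p$-value function $\hat p$ is *valid* if $\Pr\{\hat p(\psi)\le u\mid\mu,\theta\}\le u$ for all $\mu,\theta,u$.

**Theorem 4** (Characterization). *Under Assumptions 1 and 3, the following are equivalent.*

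*(a) $Z^\top Z'\to0$ in probability.*

*(b) There is a sequence $m_n\to\infty$ such that, for every $B$,*
$$\sup_{c}\ \sup_{\Pi\in\mathcal P_n(B)}\mathbb E\|\widetilde H-H\|_\infty\to0.$$

*(c) For every $B$, $\ \sup_c\sup_{\Pi\in\mathcal P_n(B)}\mathbb E\sup_{0\le u\le 1}|G_\mu(u)-u|\to0$.*

*(d) For the single prior $\Pi=\mathrm{Normal}(0,I_n)$ and each $c$, some valid $p$-value function satisfies $\hat p(0)-H(0)\to0$ in probability when $\theta=0$.*

Statement (c) extends Hoeffding's equivalence to all of these priors. Fisher's test of the true $\theta$, applied to the posterior tail probability, asymptotically returns that probability as its $p$-value. Statement (d) shows that no other method could work for a larger class of designs.

For a constant effect, take $Z$ proportional to $a-\mathbb Ea$, so that $\mu$ is the design-averaged outcome vector. If $\lambda$ is the largest eigenvalue of $\mathbb EZZ^\top$, then $\lambda^2\le\mathbb E(Z^\top Z')^2\le\kappa\lambda$. Condition (a) is therefore $\lambda\to0$. With $\|Z\|=1$, we have:

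- $\lambda=2/n$ under matched pairs;
- $\lambda$ equals the largest cluster's share of the units when clusters are assigned by independent fair coins;
- $\lambda=1/(n-1)$ under complete randomization.

In the last case, $\mathbb E\|Z^\top f\|^2$ is the prior mean of the sample variance of $f$. The theorem then applies even with a single treated unit, where no central limit theorem is available.

### 3.3 Nonparametric Effect Heterogeneity

Now let treatment be assigned by independent fair coins, put $z=2a-\mathbf 1$, and suppose that
$$y=\mu+z\odot\theta,\qquad\theta\in\mathbb R^n.$$
Unit $i$ has effect $2\theta_i$. The baseline prior has the form (5), and we use the procedure of Section 2.2. The real and placebo effects need not be small.

**Assumption 4.** There are $\gamma>0$ and orthogonal projection matrices $Q=Q_n$ such that, for large $n$:

(a) $\sum_iQ_{ii}^2\le n^{-\gamma}$;

(b) with prior probability at least $1-n^{-\gamma}$, we have $\|f\|_\infty\le\log n$, $\|\theta\|_\infty\le\log n$, and $\|\theta-Q\theta\|_4^4\le n^{-\gamma}$;

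(c) the prior of $\psi$ is atomless, and $\mathcal I\le n^{o(1)}$.

**Theorem 5** (Heterogeneous Effects). *Under Assumption 4, $\delta_m\le Cm^2n^{-\gamma/4}\log n$ for large $n$, where $C$ is an absolute constant. Consequently, $\mathbb E\|\widetilde H-H\|_\infty\to0$ whenever $m\to\infty$ and $m\le n^{\gamma/9}$.*

The matrix $Q$ is used only in the proof.

**Example.** Let $\theta_i=g(x_i)$, where the $x_i$ form a regular grid in $[0,1]^d$ and $g$ is a fixed Gaussian process with paths in the Hölder space $C^s$, $s>d/2$. Let $Q$ project onto piecewise polynomials of degree less than $s$ on $J\asymp n^{1/2-\varepsilon}$ equal cubes. Then
$$Q_{ii}=O(J/n),\qquad\|\theta-Q\theta\|_\infty=O(J^{-s/d}\|g\|_{C^s}).$$
For small $\varepsilon$, conditions (a) and (b) hold for every prior on $f$ whose coordinates are uniformly sub-Gaussian.

Let $\psi$ be any nondegenerate linear functional of $\theta$, and let $\Sigma=\operatorname{Var}(\theta)$. Even if $f$ is revealed, the posterior variance of $\psi$ is at least its prior variance divided by $1+\|\Sigma\|$. Hence $\mathcal I\le\frac12\log(1+\|\Sigma\|)=O(\log n)$.

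Intervals for average, subgroup, and unit-level effects are therefore calibrated for every baseline, and they agree asymptotically with the usual credible intervals under the working model. No smoothness of the baseline is required.

### 3.4 Misspecified Treatment Effect Models

Finally, consider complete randomization with group sizes $n_1$ and $n_0$, and take $Z(a)=a-(n_1/n)\mathbf 1$. Let $s_{1j}^2$ and $s_{0j}^2$ be the sample variances of $w(y)$ in the two groups defined by $a_j$. In (4), use
$$F_j(t\mid w)=\Phi\big(t/\widehat V_j^{1/2}\big),\qquad\widehat V_j=s_{1j}^2/n_1+s_{0j}^2/n_0,$$
replacing $\widehat V_j$ by one if it is zero. Theorem 2 applies, so $\mathcal C$ is a credible interval with finite-sample coverage under constant effects.

**Theorem 6** (Arbitrary Effects). *Let the potential outcomes be arbitrary fixed numbers with bounded empirical fourth central moments. Suppose that their variances satisfy $\liminf(S_1^2+S_0^2)>0$ and that $n_1/n\to\rho\in(0,1)$. For fixed $m$,*
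$$\liminf_{n\to\infty}\Pr\Big\{n^{-1}\textstyle\sum_i(y_{1i}-y_{0i})\in\mathcal C\Big\}\ge1-2\alpha.$$

Studentized randomization tests have the same pair of guarantees (Wu and Ding, 2021; Cohen and Fogarty, 2022). Theorems 2 and 6 show that a posterior can have them too.

## 4 Discussion

Placebo experiments give any posterior in a commutative effect model a finite-sample guarantee that does not depend on the outcome model. Under the conditions of Theorems 4 and 5, an analyst whose outcome model is correct loses nothing asymptotically. For linear effects, Theorem 4 identifies exactly which designs permit this.

Several limitations remain.

- Finite-sample validity requires a correct effect model, and Theorem 1 averages over the effect prior. Models in which effects are general functions of the control outcome need not satisfy Assumption 2.
- The fully Bayesian representation is established only for linear effects. It needs $(m+1)p\le n$, and its prior depends on the list of assignments.
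- The results on cost hold under the working model, and we do not claim that their rates are sharp. Independent unit-level effects of fixed size are covered by Theorem 1 but not by Theorem 5.
- Theorem 6 concerns studentized scores. It does not extend robustness under heterogeneity to arbitrary outcome priors.

## Appendix A: Proofs of Theoretical Results

### A.1 Proof of Theorem 1

Fix $\mu$. The pairs $(\theta_j,a_j)$, $0\le j\le m$, are independent and identically distributed. By Assumption 2, $\bar y$ is a symmetric function of them. Hence $U_0,\dots,U_m$ are exchangeable.

The event $U_0<U_{(k)}$ says that fewer than $k$ other scores are at most $U_0$. Among any $m+1$ numbers, at most $k$ have this property, and exactly $k$ do if the numbers are distinct. Its probability is therefore at most $\alpha$, with equality when there are no ties. The disjoint event $U_0>U_{(m+1-k)}$ is handled in the same way. ∎

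### A.2 Proof of Theorem 2

(a) Put $e_j=c^\top b_j(\mu)$. By (3), the scores, including $U_0=H_0(\psi)$, equal $1-F_j(e_j\mid w)$. Given $\mathcal A$ and $\mu$, these are fixed numbers attached to the members of the list. The real assignment is uniform on the list, so the count in Section A.1 applies.

(b) Generate $\mu$ as follows.

1. Draw $w$ from its marginal law under $\Pi$.
2. Independently, draw $U_0,\dots,U_m$ as a sample from a Dirichlet process with base measure $\mathrm{Uniform}(0,1)$.
3. Set $e_j=F_j^{-1}(1-U_j\mid w)$.
4. Draw the $b_j$ independently from their respective $\Pi$-conditional laws given $w$ and $c^\top b_j=e_j$, and set $\mu=w+\sum_jZ(a_j)b_j$.

This defines $\widetilde\Pi_{\mathcal A}$. The scores are exchangeable, so the prior does not depend on the labeling of the list. Each score is uniform and independent of $w$, which proves the assertion about marginal laws.

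Under the flat prior, the substitution $\theta\mapsto b_0(y)=\theta+b_0(\mu)$ preserves Lebesgue measure. Given $y$, the vector $b_0(\mu)$ therefore has its prior conditional law given $(w,b_1,\dots,b_m)$. These variables determine $U_1,\dots,U_m$ and carry no further information about $U_0$.

By Blackwell and MacQueen (1973), the law of $U_0$ given the other scores is
$$\frac{\mathrm{Uniform}(0,1)+\sum_{j\ge1}\delta_{U_j}}{m+1},$$
where $\delta_{U_j}$ is a point mass. Since $\psi\le t$ if and only if $U_0\le H_0(t)$, the posterior is (1).

With prior probability $1/m!$, the scores $U_1,\dots,U_m$ are distinct, and they are then independent uniforms. The marginal law of the data thus dominates Lebesgue measure, so Bayes' rule determines this posterior at almost every $y$. ∎

### A.3 Proof of Lemma 1

Combining two variables with the same independent effect cannot increase their total variation distance. By the triangle inequality, the law of $\mu\oplus\tau(\theta_1,a_1)\oplus\cdots\oplus\tau(\theta_m,a_m)$ is therefore within $m\eta$ of $\Pi$. Adjoin the independent pair $(\theta_0,a_0)$ and apply its effect. Taking $y^*=\bar y$ gives $\delta_m\le m\eta$.

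For the other assertion, define
$$\mathcal F=\sigma\{y,a_0,(\theta_j,a_j)_{j\ge1}\},\qquad\mathcal G=\sigma(\bar y,a_0,\dots,a_m)\subset\mathcal F.$$
The conditional laws of $\psi$ given $\mathcal F$ and $\mathcal G$ are $H$ and $H_0$. Since $\mathcal I<\infty$, they have densities $r=r_{y,a_0}$ and $r_0$ with respect to the prior law $\Psi$ of $\psi$. Set $r_{y,a}=1$ at any input where it is otherwise undefined.

*A bounded scoring rule.* Fix $M>0$ and put $\Lambda=\log(1+M)$. Let $\phi(0)=0$ and $\phi'(x)=\log\{1+(x\wedge M)\}$. For a probability density $s$, define
$$S(s,t)=\phi'\{s(t)\}+\int\{\phi(s)-s\phi'(s)\}\,d\Psi.$$
Because $0\le x\phi'(x)-\phi(x)\le x$, the score lies in $[-1,\Lambda]$. With $D(x,x')=\phi(x)-\phi(x')-\phi'(x')(x-x')$, any densities $q$ and $s$ satisfy
$$\int\{S(q,t)-S(s,t)\}\,q(t)\,d\Psi(t)=\int D(q,s)\,d\Psi\ge0.$$

Apply this identity conditionally on $\mathcal G$ and the randomness used to form $y^*$. It gives $\mathbb ES(r_0,\psi)\ge\mathbb ES(r_{y^*,a_0},\psi)$. Applying it conditionally on $\mathcal F$, and then taking the infimum over $y^*$, gives
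$$\mathbb E\int D(r,r_0)\,d\Psi=\mathbb ES(r,\psi)-\mathbb ES(r_0,\psi)\le(1+\Lambda)\delta_m.$$

*From scores to distance.* Since $\phi''(x)=1/(1+x)$ below $M$,
$$(x\wedge M-x'\wedge M)^2\le2(1+x+x')D(x,x').$$
The Cauchy–Schwarz inequality yields
$$\mathbb E\int|r\wedge M-r_0\wedge M|\,d\Psi\le\sqrt{6(1+\Lambda)\delta_m}.$$
Also, $x\log(1+x)\le x\log x+1$, so
$$\mathbb E\int(r-M)_+\,d\Psi\le\frac1\Lambda\,\mathbb E\int r\log(1+r)\,d\Psi\le\frac{1+\mathcal I}\Lambda.$$
The sum of these two bounds dominates $\mathbb E\int(r-r_0)_+\,d\Psi=\mathbb E\,d_{TV}(H,H_0)$.

Choose $\Lambda=(1+\mathcal I)^{2/3}\delta_m^{-1/3}\ge1$ and use $\sqrt{12}+1<5$. If $\delta_m=0$, let $\Lambda\to\infty$ instead. ∎

### A.4 Proof of Lemma 2

We use a stable selection argument of the kind found in Bassily et al. (2016). Let $\Delta$ be the expected total variation distance in the statement. Let $h$ range over the $2m$ functions
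$$h(x)=\pm(1\{x\le i/m\}-i/m),\qquad1\le i\le m,$$
and put $A_h=\sum_{j=0}^mh(U_j)/(m+1)$.

Define probability weights $\omega_h\propto e^{\lambda A_h}$ for $\lambda>0$. Their entropy is at most $\log(2m)$, so
$$\max_hA_h\le\sum_h\omega_hA_h+\frac{\log(2m)}\lambda.$$
By exchangeability, $\mathbb E\sum_h\omega_hA_h=\mathbb E\sum_h\omega_hh(U_0)$.

Let $\omega^0$ be the weights obtained by deleting the term $h(U_0)$ from each $A_h$. Along the path $\omega^t_h\propto\omega_h^0e^{th(U_0)}$, the derivative of $\sum_h\omega_h^th(U_0)$ is a variance bounded by one. Hence
$$\sum_h\omega_hh(U_0)\le\sum_h\omega^0_hh(U_0)+\frac\lambda{m+1}.$$
The weights $\omega^0$ are $\mathcal F$-measurable, so the sum on the right has expectation at most $\Delta$. Optimizing $\lambda$ gives
$$\mathbb E\max_hA_h\le\Delta+2\sqrt{\log(2m)/(m+1)}.$$

Passing from the grid to all $u$ costs $1/m$. Replacing the empirical distribution of all $m+1$ scores by $\widetilde G$ costs $1/(m+1)$. These two terms total at most $2\sqrt{\log(2m)/m}$. ∎

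### A.5 Proof of Theorem 3

Use $\mathcal F$ from Section A.3. The function $H_0$ is $\mathcal F$-measurable and almost surely continuous, so it would map a draw from $H_0$ to a uniform variable. Given $\mathcal F$, the estimand has law $H$. The conditional law of $U_0=H_0(\psi)$ is therefore within $d_{TV}(H,H_0)$ of the uniform.

Since $\widetilde H=\widetilde G\circ H_0$, Lemma 2 gives
$$\mathbb E\|\widetilde H-H\|_\infty\le2\,\mathbb E\,d_{TV}(H,H_0)+4\sqrt{\log(2m)/m}.\tag{6}$$
Now apply Lemma 1. ∎

### A.6 Proof of Theorem 4

**(a) implies (b).** Fix $m$ and $B$. Let $\mathcal E$ be the event that $X^\top X$ has smallest eigenvalue at least $1/(2\kappa)$. It depends only on $\mathcal A$, and (a) gives $\Pr(\mathcal E)\to1$.

The substitution in Section A.2 applies to $\Pi$ as well. It shows that $H$ and $H_0$ are the images, under $e\mapsto c^\top b_0(y)-e$, of the laws of $e_0$ given $(w,b_1,\dots,b_m)$ and given $w$, respectively. Apply Lemma 2 conditionally on $\mathcal A$, with $\mathcal F=\sigma(a_0,\dots,a_m,w,b_1,\dots,b_m)$. Inequality (6) then holds conditionally on each list in $\mathcal E$. We next show that
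$$\sup_{c,\Pi}\mathbb E\{1_{\mathcal E}\,d_{TV}(H,H_0)\}\to0.\tag{7}$$

The quantity in (7) does not depend on the effects, so we may draw $\theta_0,\dots,\theta_m$ independently and uniformly from $[-K,K]^p$. Let $H^K$ and $H_0^K$ be the posteriors of Section 2.2 under this proper prior.

The joint posterior under the proper prior is the flat-prior joint posterior conditioned on a cube. Their distance is the flat posterior mass outside that cube. A draw from the flat posterior has the form
$$(\theta_0,\dots,\theta_m)+b(\mu)-b',$$
where $b'$ is a conditionally independent copy of $b(\mu)$ given $w$ and the assignments. The displacement is independent of the effects. Given the displacement, the draw leaves the cube with probability at most $\|b(\mu)-b'\|_1/(2K)$.

On $\mathcal E$ we have $\|b(\mu)\|\le2\kappa\|X^\top\mu\|$, and $\mathbb E\|X^\top\mu\|^2\le(m+1)(B+\kappa p)$. The same argument applies with no placebos. Thus, for a constant $C=C(m,p,\kappa,B)$,
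$$\mathbb E\{1_{\mathcal E}\,d_{TV}(H_0,H_0^K)\}+\mathbb E\,d_{TV}(H,H^K)\le C/K.$$

Under the proper prior, revealing $f$ can only increase $\mathcal I$ and $\eta$. The Gaussian formulas for Kullback–Leibler and $\chi^2$ divergence therefore give
$$\mathcal I\le\tfrac12\mathbb E\|Z\theta\|^2\le\tfrac12\kappa pK^2,\qquad 4\eta^2\le\mathbb E\exp(\theta^\top Z^\top Z'\theta')-1,$$
where $\theta'$ is an independent copy of $\theta$. The last expression does not involve $\Pi$, and it vanishes by (a) and bounded convergence. Lemma 1 gives $\mathbb E\,d_{TV}(H^K,H_0^K)\to0$ uniformly in $c$ and $\Pi$. Letting $K\to\infty$ proves (7).

Consequently, there are increasing integers $N_m$ such that, for $n\ge N_m$ and $B=m$, the supremum in (b) with $m$ placebos is at most $5\sqrt{\log(2m)/m}$. Take $m_n=\max\{m:N_m\le n\}$.

**(b) implies (c) and (d).** Define
$$\hat p(t)=\frac{1+\sum_{j\ge1}1\{U_j\le H_0(t)\}}{m+1},$$
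with $\hat p=1$ for rank-deficient lists. The count in Section A.1 shows that $\hat p$ is valid. On full-rank lists it is within $1/(m+1)$ of $\widetilde H$, so (d) follows.

For any valid $\hat p$ and any $\varepsilon>0$,
$$G_\mu(u)\le u+\varepsilon+\Pr\{|\hat p(\psi)-H(\psi)|>\varepsilon\mid\mu\}.$$
Under the working model $H(\psi)$ is uniform, so $\mathbb EG_\mu(u)=u$. Hence
$$\mathbb E|G_\mu(u)-u|\le2\varepsilon+2\Pr\{|\hat p(\psi)-H(\psi)|>\varepsilon\}.\tag{8}$$
Applying (8) on a finite grid and using monotonicity proves (c).

**Either (c) or (d) implies (a).** The argument adapts an idea of Diaconis and Freedman (1984). Take $\Pi=\mathrm{Normal}(0,I_n)$ and $\theta=0$. Either hypothesis gives $G_\mu(u)\to u$ in probability for every $u$, using (8) in the case of (d).

Put $W=Z(Z^\top Z)^{-1}$ and $x=Wc/\|Wc\|$. Then $H(0)=\Phi(-x^\top\mu)$. The law of $x^\top\mu$ given $\mu$ thus converges weakly in probability to the standard normal. With primes denoting an independent assignment,
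$$e^{-1}\,\mathbb E\cosh(x^\top x')=\mathbb E\{\cos(x^\top\mu)\cos(x'^\top\mu)\}=\mathbb E\big[\mathbb E\{\cos(x^\top\mu)\mid\mu\}^2\big]\to e^{-1}.$$
Therefore $\mathbb E(x^\top x')^2\to0$.

Apply this to each coordinate vector $c$. Let $W_i$ be column $i$ of $W$, which has bounded norm, and put $\Gamma_i=\mathbb EW_iW_i^\top$. We obtain $\|\Gamma_i\|_F^2=\mathbb E(W_i^\top W_i')^2\to0$. It follows that $\mathbb E(W_i^\top W_l')^2=\operatorname{tr}(\Gamma_i\Gamma_l)\to0$ for all $i,l$. Finally,
$$Z^\top Z'=(Z^\top Z)\,W^\top W'\,(Z'^\top Z')\to0$$
in probability. ∎

### A.7 Proof of Theorem 5

We remove each placebo by projecting out its smooth part and replacing the noise that was projected out. The next lemma shows that what remains is undetectable. Its proof uses the truncated second moment method (Ingster and Suslina, 2003). Here $C$ denotes absolute constants.

**Lemma 3.** *Let $Q$ be an orthogonal projection, let $s,v\in\mathbb R^n$, and let $L\ge\max(1,\|s\|_\infty)$. Put*
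$$\ell=\Big(\sum_iQ_{ii}^2\Big)^{1/2},\qquad\zeta=\|v\|_4^2+L^2\ell.$$
*Let $D=\operatorname{diag}(z)$ for independent uniform signs $z_i$, and let $g=Dv-DQDs$. If $\epsilon$ is an independent standard Gaussian vector, then*
$$d_{TV}\{\mathrm{Law}(\epsilon+g),\mathrm{Law}(\epsilon)\}\le C\sqrt\zeta.$$

*Proof.* We may assume that $\zeta$ is smaller than a suitable absolute constant. Since $\mathbb Eg_i=-Q_{ii}s_i$, we have $\|\mathbb Eg\|\le L\ell\le\zeta$. Centering $g$ therefore changes the law of $\epsilon+g$ by at most $\zeta$. The centered vector has coordinates
$$\bar g_i=z_iv_i-z_i\sum_{l\ne i}Q_{il}s_lz_l.$$
Using $\sum_lQ_{il}^2=Q_{ii}$, we obtain $\mathbb E\bar g_i^4\le8(v_i^4+3L^4Q_{ii}^2)$. The event $A=\{\|\bar g\|_4\le1\}$ thus satisfies $\Pr(A^c)\le24\zeta^2$.

Fix $u$ with $\|u\|_4\le1$. The variable $u^\top\bar g$ is a centered polynomial of degree at most two in the signs. By the Cauchy–Schwarz inequality, its variance satisfies
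$$\sum_iu_i^2v_i^2+\sum_{i<l}Q_{il}^2(u_is_l+u_ls_i)^2\le\|v\|_4^2+2L^2\sum_iu_i^2Q_{ii}\le2\zeta.$$
Bonami's inequality states that any such polynomial $Y$ satisfies $\|Y\|_q\le(q-1)\|Y\|_2$ for $q\ge2$ (O'Donnell, 2014, Theorem 9.21). Expanding the exponential gives
$$\mathbb Ee^{u^\top\bar g}\le1+\sum_{q\ge2}(e\sqrt{2\zeta})^q\le1+C\zeta.\tag{9}$$

Define
$$R(\epsilon)=\mathbb E_z\{1_A\exp(\epsilon^\top\bar g-\|\bar g\|^2/2)\}.$$
This is a lower bound for the density of $\epsilon+\bar g$ relative to the standard Gaussian, and $\mathbb ER=\Pr(A)$. With primes denoting an independent copy, (9) gives
$$\mathbb ER^2=\mathbb E\big(1_A1_{A'}e^{\bar g^\top\bar g'}\big)\le1+C\zeta.$$
Hence $\mathbb E(R-1)^2\le C\zeta+2\Pr(A^c)$. The remaining total variation distance is at most $\mathbb E(1-R)_+\le C\sqrt\zeta$. ∎

To prove the theorem, let
$$y^{(j)}=f+\epsilon+\sum_{l=0}^jz_l\odot\theta_l,$$
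so that $y^{(0)}=y$ and $y^{(m)}=\bar y$. Put $D_j=\operatorname{diag}(z_j)$ and $Q_j=D_jQD_j$, which is again an orthogonal projection. With fresh standard Gaussian vectors $\xi_j$, define
$$T_jx=(I_n-Q_j)x+Q_j\xi_j.$$

For $j\ge1$, write $s=f+\sum_{l<j}z_l\odot\theta_l$ and $v=(I_n-Q)\theta_j$. Then
$$y^{(j-1)}=s+\epsilon,\qquad T_jy^{(j)}=s+\epsilon'+(D_jv-D_jQD_js),$$
where $\epsilon'=(I_n-Q_j)\epsilon+Q_j\xi_j$. The vector $\epsilon'$ is standard Gaussian conditionally on $f$ and all effects and assignments.

Condition on $\theta_j$ and on $\mathcal R_j=(f,(\theta_l,z_l)_{l<j})$. Outside an event of probability $(m+1)n^{-\gamma}$, Lemma 3 applies with $L=(m+1)\log n$ and $\zeta\le2L^2n^{-\gamma/2}$. Therefore
$$d_{TV}\{\mathrm{Law}(\mathcal R_j,T_jy^{(j)}),\ \mathrm{Law}(\mathcal R_j,y^{(j-1)})\}\le Cm\,n^{-\gamma/4}\log n.$$

The maps $T_1,\dots,T_{j-1}$ use only $\mathcal R_j$ and fresh noise, so applying them cannot increase this distance. Each $\mathcal R_j$ also determines $(\psi,a_0)$. Take $y^*=T_1\cdots T_m\bar y$ and sum over $j$ to obtain the bound on $\delta_m$.

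If $m\le n^{\gamma/9}$, then $(1+\mathcal I)\delta_m\le n^{-\gamma/36+o(1)}$. Theorem 3 completes the proof. ∎

### A.8 Proof of Theorem 6

We use the following form of Hájek's theorem (see Li and Ding, 2017). Consider populations with bounded fourth central moments and variances tending to $S^2$, sampled without replacement at a fraction tending to $\rho\in(0,1)$. Then $\sqrt n$ times the error of the sample mean converges to $\mathrm{Normal}\{0,(1-\rho)S^2/\rho\}$, and the sample variance converges in probability to $S^2$.

Adding a constant to $y$ leaves $\mathcal C$ unchanged, and adding $tZ(a_0)$ translates it by $t$. We may therefore assume that both potential outcome vectors have mean zero. It suffices to consider subsequences along which their variances and covariance converge. We use $S_1^2$ and $S_0^2$ for the limiting variances.

Let $d_j$ be the difference in means of $y$ between the groups defined by $a_j$. The variable $d_0$ is a multiple of the treated-group mean of $n_0y_{1i}+n_1y_{0i}$. Hence $\sqrt n\,d_0$ is asymptotically centered normal. By Neyman's variance formula, its limiting variance is at most
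$$S_1^2/\rho+S_0^2/(1-\rho).$$

Given $a_0$, the observed vector $y$ has bounded fourth moments. Its variance converges in probability to $S^2=\rho S_1^2+(1-\rho)S_0^2>0$. The variables $\sqrt n\,d_j$, $j\ge1$, are conditionally independent and asymptotically $\mathrm{Normal}[0,S^2/\{\rho(1-\rho)\}]$. They are thus asymptotically independent of $d_0$.

Since $X^\top X/n\to\rho(1-\rho)I_{m+1}$ in probability, we have $b_j(y)=d_j+o_p(n^{-1/2})$ and $\|y-w(y)\|=O_p(1)$. The within-group variances of $w(y)$ and $y$ therefore differ by $o_p(1)$. It follows that
$$\big(b_j(y)/\widehat V_j^{1/2}\big)_{j=0}^m\ \xrightarrow{d}\ (\sigma N_0,N_1,\dots,N_m),\qquad0\le\sigma\le1,$$
where the $N_j$ are independent standard normals.

The coverage converges to $\mathbb E\,\chi\{\Phi(\sigma N_0)\}$, where
$$\chi(q)=\Pr\{k\le\mathrm{Binomial}(m,q)\le m-k\}.$$
The function $\chi$ is symmetric about $1/2$, and for $q\ge1/2$,
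$$\chi'(q)=m\binom{m-1}{k-1}\big\{q^{k-1}(1-q)^{m-k}-q^{m-k}(1-q)^{k-1}\big\}\le0.$$
The limit is therefore at least its value at $\sigma=1$, which equals $1-2\alpha$ by exchangeability. ∎
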